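\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\renewcommand{\phi}{\varphi}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\ds}{\operatorname{dS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\di}{\partial_{\infty}}
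\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Linearization of monotone M\"obius structures on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hyperbolic plane, de Sitter 2-space and their common absolute come from
three level sets of one quadratic form. We show that this linear picture
persists, in infinite dimension, for a large class of monotone M\"obius
structures on the circle. If the current of such a structure dominates a Gibbs
current, then a power of the structure is realized on the light cone of a
Lorentzian Hilbert space if and only if some power is ptolemaic. The realization
inherits all symmetries and solves the inverse problem of M\"obius geometry by a
proper $\CAT(\kappa)$ space, $\kappa<0$. As an application, the marked length
spectrum of every closed negatively curved surface, and the Hilbert length
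spectrum of every Hitchin representation, is proportional to the length spectrum
of a convex cocompact action on the infinite dimensional real hyperbolic space.
Every filling geodesic current is a limit of such spectra.
\end{abstract}

\noindent{\small{\bf Keywords:} M\"obius structures, cross-ratio, light cone,
negative type, geodesic currents, marked length spectrum}

\medskip

\noindent{\small{\bf Mathematics Subject Classification:} 51B10, 53C23, 20F67}

\section{Introduction}

By a {\em Lorentz space} we mean the sum $V=\R\oplus E$, where $E$ is a real
Hilbert space, with the form
$$\langle(t,e),(t',e')\rangle=-tt'+e\cdot e'.$$
The future sheet of $\langle v,v\rangle=-1$ is a real hyperbolic space $\hyp_V$,
and the quadric $\langle v,v\rangle=1$ is a de Sitter spacetime $\ds_V$. Between
them lies the light cone, whose rays form their common absolute. For $\dim E=2$
the absolute is the circle with its canonical M\"obius structure $M_0$. For $E$
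separable and infinite dimensional, we write $\hyp_V=\hyp^\infty$.

Buyalo \cite{Bu1} asked whether this duality has a counterpart for the absolute
of a general hyperbolic space, with the same symmetry group on both sides. He
singled out the class of {\em monotone} M\"obius structures on the circle and,
having no quadratic form at hand, described the dual spacetimes by axioms. The
hyperbolic side led him to the {\em inverse problem} of M\"obius geometry
\cite{Bu2}, \cite{Bu3}: given a M\"obius structure, find a hyperbolic space
which induces it and to which all its automorphisms extend.

We show that for a large class of monotone structures the quadratic form exists
after all. A M\"obius structure $M$ on a set $X$ is said to be
{\em linearizable with exponent} $s>0$ if there are a Lorentz space $V$ and
future light vectors $v_x\in V$, $x\in X$, with dense span, such that
$$(x,y)\mapsto(-\langle v_x,v_y\rangle)^{1/s}$$
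is a semi-metric of $M$. Then every automorphism of $M$ extends to a linear
isometry of $V$, and thus it acts both on $\hyp_V$ and on $\ds_V$.

The logarithm of the cross-ratio of a monotone structure is a measure on the set
of pairs of points, which we call its {\em current}. Our hypothesis, Axiom~(G)
from sect.~\ref{subsect:axioms}, says that at every place and scale this measure
is bounded below by a product measure. No symmetry is assumed. Under this
hypothesis, a condition on four points decides whether there is a linearization.

\begin{thm}\label{thm:main}
For a monotone M\"obius structure $M$ on the circle that satisfies Axiom~(G),
the following are equivalent:
\begin{itemize}
\item[(a)] some power of $M$ is ptolemaic;
\item[(b)] $M$ is induced by a proper $\CAT(\kappa)$ space with $\kappa<0$;
\item[(c)] $M$ is linearizable with every sufficiently small exponent.
\end{itemize}
In that case, the space in (b) can be chosen as a convex subset of a rescaled
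$\hyp^\infty$, and so that its isometry group is $\Aut M$.
\end{thm}

In particular, variable curvature of a surface can be traded for constant
curvature in infinite dimension without changing any cross-ratio.

\begin{thm}\label{thm:surfaces}
Let $Y$ be a complete simply connected Riemannian surface whose curvature lies
between two negative constants and has bounded gradient. Then the M\"obius
structure induced on $\di Y$ is linearizable with every sufficiently small
exponent.
\end{thm}

In \cite{Bu3}, the inverse problem is treated for ptolemaic structures
satisfying a quantitative monotonicity Axiom~(M($\al$)) and Increment Axiom, and
the resulting space is Gromov hyperbolic. For these structures we obtain an
explicit exponent and a curvature bound, and Increment Axiom is not needed.

\begin{thm}\label{thm:strict}
Every monotone ptolemaic M\"obius structure on the circle that satisfies
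Axiom~(M($\al$)), $0<\al\le1$, is linearizable with exponent $\al$. It is
induced by a proper $\CAT(-\al^2/4)$ space with the same symmetry group.
\end{thm}

Now, let $\Ga$ be the fundamental group of a closed oriented surface $S$ of
genus at least two. An isometric action of $\Ga$ on $\hyp^\infty$ is
{\em convex cocompact} if it is proper and cocompact on some nonempty, closed,
convex, locally compact invariant subset.

\begin{cor}\label{cor:spectra}
Let $\ell:\Ga\to\R$ be one of the following:
\begin{itemize}
\item[(1)] the marked length spectrum of a smooth negatively curved metric on
$S$;
\item[(2)] the function $\ln(\la_1/\la_n)$ of a Hitchin representation
$\Ga\to\PSL_n(\R)$, where $\la_1$ and $\la_n$ are the largest and the smallest
moduli of eigenvalues.
\end{itemize}
Then for every sufficiently small $c>0$ there is a convex cocompact action of
$\Ga$ on $\hyp^\infty$ in which each $\ga\in\Ga$ has translation length exactly
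$c\,\ell(\ga)$.
\end{cor}

Thus the character variety of the single rank one group
$\operatorname{PO}(\infty,1)$ contains, up to scale, the length spectra of all
negatively curved metrics and the Hilbert length spectra of all Hitchin
components. Its closure contains all filling currents.

\begin{cor}\label{cor:currents}
For every filling geodesic current $\mu$ on $S$ and every $L>1$ there are $c>0$
and a convex cocompact action of $\Ga$ on $\hyp^\infty$, with translation
lengths $\ell$, such that
$L^{-1}i(\mu,\ga)\le c\,\ell(\ga)\le L\,i(\mu,\ga)$ for all $\ga\in\Ga$.
\end{cor}

By contrast, the currents of $\CAT(0)$ metrics on $S$ itself are not dense, as
shown by Jyothis and Mart\'{\i}nez-Granado \cite{JM}.

The passage from a kernel to an action on $\hyp^\infty$ is well known. It goes
back to Schoenberg \cite{Sch} and is developed by Monod and Py \cite{MP2}; for
versions on the absolute see Duchesne--Simon \cite{DS} and Ruiz Stolowicz
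\cite{RS}. The difficulty is to find kernels of the right signature. Earlier
examples for surface groups come from the powers of $M_0$, which give the exotic
representations of \cite{MP1}, and from bending them \cite{Xu}. Here the
cross-ratio is prescribed in advance. Equivariant fillings of general M\"obius
structures and of currents are constructed in \cite{Bis}, \cite{BIPP}, but those
spaces are not $\CAT(-1)$ in general. The restriction on the absolute matters:
property~(T) forbids a linearization of the boundary of a quaternionic
hyperbolic space, and by \cite{OA} some hyperbolic groups act geometrically on
no $\CAT(0)$ space at all. We do not know how far Axiom~(G) can be weakened. In
particular, our proof does not cover arbitrary singular $\CAT(-1)$ surfaces.

The idea of the proof is as follows. After summation by parts, the quadratic
form of the kernel $-|xy|^s$ is bounded below by the difference of two
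Dirichlet forms of Douglas type. The first one has order $s$ and is built from
the current; its positivity is exactly the monotonicity of $M$. The second one
has order $s^2$ and is built from products of marginals of the current. The two
may be carried by mutually singular measures, so in general they cannot be
compared pointwise. We show that nevertheless the first form dominates the
second.

In sect.~\ref{sect:monotone}, we introduce currents and Axiom~(G). In
sect.~\ref{sect:cone}, we reduce the problem to a negative type inequality,
which is proved in sect.~\ref{sect:negative}. Surfaces and Hitchin
representations are treated in sect.~\ref{sect:examples}.

\tableofcontents

\section{Monotone M\"obius structures and their currents}
\label{sect:monotone}

\subsection{M\"obius structures}

We use the terminology of \cite[sect.~4]{Bu1}. A {\em semi-metric} $|xy|$ on a
set $X$ is a symmetric function that vanishes exactly on the diagonal and is
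positive elsewhere; one infinitely remote point is allowed. A
{\em M\"obius structure} $M$ consists of all semi-metrics with given
cross-ratios. Two finite semi-metrics of $M$ differ by a factor $c(x)c(y)$,
$c>0$. For every $\om\in X$ there is a semi-metric $|xy|_\om$ of $M$ with
infinitely remote point $\om$, and we put $X_\om=X\sm\{\om\}$. The group of
bijections of $X$ preserving cross-ratios is denoted by $\Aut M$.

The {\em power} $M^t$, $t>0$, is given by the semi-metrics $|xy|^t$. The product
of two structures is defined similarly. A structure is {\em ptolemaic} if
$$|xy|\cdot|zu|\le|xz|\cdot|yu|+|xu|\cdot|yz|$$
for all 4-tuples. In that case $|xy|_\om$ is a metric on $X_\om$.

A $\CAT(\kappa)$ space $Y$, $\kappa<0$, {\em induces} on $\di Y$ the structure
given by $e^{-(x|y)_o}$, where $(x|y)_o$ is the Gromov product at $o\in Y$.
Multiplying the metric of $Y$ by $t$ replaces this structure by its $t$-th
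power. The structure induced by a $\CAT(-1)$ space is ptolemaic \cite{FS}.

\subsection{The current}

From now on, $X=S^1$. A M\"obius structure $M$ on $X$ is {\em monotone}
\cite[sect.~5.1]{Bu1} if it satisfies the following two axioms.
\begin{itemize}
\item[(T)] The topology defined by $M$ is the usual topology of $X$.
\item[(M)] If $x_1,x_2,y_1,y_2$ are distinct and cyclically ordered, then
$$|x_1y_1|\cdot|x_2y_2|>|x_1y_2|\cdot|x_2y_1|.$$
\end{itemize}
In the presence of (M), Axiom~(T) means that for every $\om$ the function
$|xy|_\om$ is continuous on $X_\om\times X_\om$ and tends to $\infty$ as
$y\to\om$. Indeed, it is continuous in each variable by \cite[Lemma~4.1]{Bu1},
and it increases with the interval between $x$ and $y$ by (M). Conversely, this
continuity and monotonicity imply that balls are open arcs which form a base.

A {\em box} is a product $B=[x_1,x_2]\times[y_1,y_2]$ of two disjoint closed
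arcs, with the end points listed in cyclic order. We put
\begin{equation}\label{eq:current}
\mu(B)=\ln\frac{|x_1y_1|\cdot|x_2y_2|}{|x_1y_2|\cdot|x_2y_1|}.
\end{equation}
This function is positive, continuous, and additive when either side of $B$ is
cut in two. Hence it extends to a Radon measure $\mu$ on $X^2\sm\De$, where
$\De$ is the diagonal. The measure $\mu$ vanishes on the lines
$x=\mathrm{const}$ and $y=\mathrm{const}$. We call it the {\em current} of $M$.
This relation between cross-ratios and measures is due to Bonahon and Otal
\cite{Bon}, \cite{Ot}. The current of a product of structures is the sum of
their currents.

For the box $B^\perp=[x_2,y_1]\times[y_2,x_1]$, the Ptolemy inequality for $M^t$
gives
\begin{equation}\label{eq:ptolemy}
e^{-t\mu(B)}+e^{-t\mu(B^\perp)}\ge1.
\end{equation}
For $M=M_0$ and $t=1$ this is an equality.

\subsection{Two axioms}
\label{subsect:axioms}

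Fix a homeomorphism between $X$ and $\wh\R=\R\cup\{\infty\}$. It gives us the
canonical structure $M_0$ on $X$ with the current $\mu_0$. The number $\mu_0(B)$
is called the {\em modulus} of a box $B$.

A Radon measure $\mu'$ on $X^2\sm\De$ is said to be a {\em Gibbs current} if for
every $L>1$ there is $C>0$ with the following property. For every box
$I\times J$ of modulus between $1/L$ and $L$, there are probability measures $p$
on $I$ and $q$ on $J$ such that
$$C^{-1}\,p\times q\le\mu'\le C\,p\times q\quad\textrm{on}\ I\times J.$$
The name refers to the local product structure of Gibbs measures. We require
neither symmetry of $\mu'$ nor invariance under a group. The axioms are as
follows.
\begin{itemize}
\item[(G)] Gibbs: $\mu\ge\mu'$ for some Gibbs current $\mu'$.
\item[(H)] H\"older: there are $C,\be>0$ such that $\mu(B)\le C\mu_0(B)^\be$ for
every box $B$ of modulus at most 1.
\end{itemize}
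We say that $M$ satisfies (G) if this is so for some identification $X=\wh\R$.
When both axioms are used, they refer to one and the same identification.
Cutting a box into pieces of modulus at most 1, we see that (H) implies
\begin{equation}\label{eq:linear}
\mu(B)\le C(1+\mu_0(B))\quad\textrm{for every box}\ B.
\end{equation}

\begin{lem}\label{lem:holder}
If $M$ satisfies (G) and $M^t$ is ptolemaic for some $t>0$, then $M$ satisfies
(H).
\end{lem}

\begin{proof}
Let $\mu_0(B)=\ep\le1$. Then $\mu_0(B^\perp)=-\ln(1-e^{-\ep})\ge\ln(1/\ep)$.
Thus $B^\perp$ contains at least $\ln(1/\ep)-1$ boxes of modulus 1 with disjoint
interiors, and (G) gives $\mu(B^\perp)\ge c(\ln(1/\ep)-1)$ with a constant
$c>0$. It follows from (\ref{eq:ptolemy}) that $\mu(B)\le C\ep^{ct}$ when $\ep$
is smaller than some $\ep_0>0$. A box of modulus between $\ep_0$ and 1 can be
cut into a bounded number of boxes of modulus less than $\ep_0$.
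\end{proof}

\section{The light cone}
\label{sect:cone}

This section adapts the standard kernel construction, cp. \cite{MP2}, \cite{DS},
to our setting.

\subsection{Kernels of negative type}

A symmetric kernel $D$ that vanishes on the diagonal has {\em negative type} if
$$Q(m)=-\sum_{i,j}m_im_jD(x_i,x_j)\ge0$$
for all finite collections of points $x_i$ and real numbers $m_i$ with
$\sum m_i=0$.

\begin{lem}\label{lem:schoenberg}
If for some $\om\in X$ the kernel $|xy|_\om^s$ has negative type on $X_\om$,
then $M$ is linearizable with exponent $s$.
\end{lem}

\begin{proof}
By \cite{Sch}, there is a map $\phi$ from $X_\om$ to a Hilbert space $E'$ with
$|\phi(x)-\phi(y)|^2=2|xy|_\om^s$. Add to $E'$ an orthogonal plane spanned by
light vectors $e_0$, $e_\infty$ with $\langle e_0,e_\infty\rangle=-1$, and put
$$v_\om=e_\infty,\qquad v_x=e_0+\phi(x)+\tfrac12|\phi(x)|^2e_\infty.$$
Then $-\langle v_x,v_y\rangle=|xy|_\om^s$ and $-\langle v_x,v_\om\rangle=1$ for
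$x,y\in X_\om$. Therefore $(-\langle v_x,v_y\rangle)^{1/s}$ has the cross-ratios
of $M$, and all our vectors lie in the same half of the light cone. Their closed
span $V$ contains a timelike vector, so it is a Lorentz space.
\end{proof}

\subsection{The hyperbolic side}

\begin{pro}\label{pro:filling}
Let a monotone structure $M$ be linearized with exponent $s$ by vectors
$v_x\in V$, and let $Y\sub\hyp_V$ be the closed convex hull of the corresponding
points of the absolute. Then
\begin{itemize}
\item[(a)] $Y$ is a proper $\CAT(-1)$ space with $\di Y=X$, which induces
$M^{s/2}$;
\item[(b)] every element of $\Aut M$ extends uniquely to a linear isometry of
$V$ preserving $\hyp_V$, and this identifies $\Aut M$ with the isometry group of
$Y$;
\item[(c)] if $\Ga\sub\Aut M$ acts properly and cocompactly on the space of
triples of distinct points of $X$, then it acts properly and cocompactly on $Y$.
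\end{itemize}
\end{pro}

\begin{proof}
(a) Fix distinct $p,q\in X$ and let $o\in\hyp_V$ be proportional to $v_p+v_q$.
Write $v_x=-\langle v_x,o\rangle(o+k_x)$ with unit vectors $k_x\in o^\perp$.
Then
$$|k_x-k_y|^2=\frac{-2\langle v_x,v_y\rangle}
{\langle v_x,o\rangle\langle v_y,o\rangle}.$$
For $\om\ne p,q$, this equals $|xy|_\om^s/(g(x)g(y))$ on $X_\om$, where $g(x)$
is a positive linear combination of $|xp|_\om^s$ and $|xq|_\om^s$. Thus
$x\mapsto k_x$ is a homeomorphism of $X$ onto a compact set $K$.

In the Klein model, $\hyp_V$ is the open unit ball of $o^\perp$, and $Y$ is its
intersection with the closed convex hull of $K$. That hull is compact, hence $Y$
is proper. If a unit vector $k$ lies in the hull, then
$\max_x k\cdot k_x=1$, that is, $k\in K$. Hence $\di Y=K$. Finally,
$e^{-(x|y)_o}=\frac12|k_x-k_y|$ is a semi-metric of $M^{s/2}$.

(b) For $\ga\in\Aut M$ there is a function $c>0$ such that the assignment
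$v_x\mapsto c(x)v_{\ga x}$ preserves all products. Since these vectors have
dense span and the form is nondegenerate, the assignment extends linearly to the
span. The extension takes $o$ to a point of $\hyp_V$, and it is isometric for
the positive definite forms on the orthogonal complements. Hence it extends to a
linear isometry of $V$, which preserves $Y$.

Conversely, an isometry of $Y$ induces an automorphism of $M$. Suppose that this
automorphism is the identity. Then the isometry multiplies the exponentiated
Busemann function $-\langle\,\cdot\,,v_x\rangle$ by a constant $c(x)>0$, and
invariance of Gromov products gives $c(x)c(y)=1$ for all $x\ne y$. Thus $c=1$.
These functions separate points of $\hyp_V$, so the isometry is trivial. Since
$Y$ spans a dense subspace of $V$, uniqueness follows as well.

(c) For a triple $(x,y,z)$, let $\pi(x,y,z)\in Y$ be the foot of the
perpendicular from $z$ to the geodesic $xy$. The map $\pi$ is continuous and
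equivariant. It is proper because the three points are seen from $\pi(x,y,z)$
under the angles $\pi$, $\pi/2$, $\pi/2$. As $z$ runs over an arc between $x$
and $y$, the foot runs over the whole geodesic $xy$.

It remains to show that the image of $\pi$ is cobounded. Center the Klein model
at an arbitrary point $o'\in Y$. If all products $k_x\cdot k_y$ were positive,
they would be bounded below by a positive constant, and the closed convex hull
of $K$ would miss the origin. Thus some $x,y$ are seen from $o'$ under an angle
at least $\pi/2$, and $o'$ is within distance $\ln(1+\sqrt2)$ from the geodesic
$xy$.
\end{proof}

Multiplying the metric of $Y$ by $2/s$, we obtain a proper $\CAT(-s^2/4)$ space
that induces $M$ itself.

\section{The negative type inequality}
\label{sect:negative}

In this section, $M$ is monotone, $X=\wh\R$, $\om=\infty$, and
$\rho(x,y)=|xy|_\om$. We denote by $[y,\om]$ and $[\om,x]$ the arcs
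$[y,+\infty]$ and $[-\infty,x]$. By (\ref{eq:current}), for $x_1<x_2<y_1<y_2$ we
have
\begin{equation}\label{eq:marginals}
\begin{aligned}
a&:=\ln\frac{\rho(x_1,y_1)}{\rho(x_2,y_1)}=\mu([x_1,x_2]\times[y_1,\om]),\\
b&:=\ln\frac{\rho(x_2,y_2)}{\rho(x_2,y_1)}=\mu([\om,x_2]\times[y_1,y_2]).
\end{aligned}
\end{equation}

\subsection{Summation by parts}

Fix $0<s\le1$ and put $D=\rho^s$. For a rectangle
$B=[x_1,x_2]\times[y_1,y_2]\sub\R^2$, let
$$\la(B)=D(x_1,y_1)+D(x_2,y_2)-D(x_1,y_2)-D(x_2,y_1).$$
This function is additive and continuous in the vertices. If $x_2<y_1$, then
$\rho(x_1,y_2)=\rho(x_2,y_1)e^{a+b-\mu(B)}$, and therefore
\begin{equation}\label{eq:lambda}
\la(B)=D(x_2,y_1)\,e^{s(a+b)}
\Bigl[\bigl(1-e^{-s\mu(B)}\bigr)-\bigl(1-e^{-sa}\bigr)\bigl(1-e^{-sb}\bigr)\Bigr].
\end{equation}

Let $z_1<\dots<z_n$ be points of $\R$ with masses $m_i$, $\sum m_i=0$. The
{\em distribution function} $f(x)=\sum_{z_i\le x}m_i$ is a step function with
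bounded support. Choose $z_0<z_1$ and $z_{n+1}>z_n$. For $0\le i\le n$, let
$\De_i=[z_i,z_{i+1}]$, and let $f_i$ be the value of $f$ inside $\De_i$. Thus
$f_0=f_n=0$.

The next lemma is a form of the circular decomposition of a finite metric into
splits, see \cite{BD}, \cite{CF}.

\begin{lem}\label{lem:parts}
We have
$\displaystyle Q(m)\ge\sum_{0\le i<j\le n}\la(\De_i\times\De_j)\,(f_i-f_j)^2$.
\end{lem}

\begin{proof}
Put $\la_{ij}=\la(\De_i\times\De_j)=\la_{ji}$ for all $0\le i,j\le n$. Since
$m_i=f_i-f_{i-1}$, summation by parts in both variables gives
$$Q(m)=-\sum_{i,j}\la_{ij}f_if_j
=\sum_{i<j}\la_{ij}(f_i-f_j)^2-\sum_if_i^2\sum_j\la_{ij}.$$
The inner sum telescopes:
$$\sum_j\la_{ij}=\bigl[D(z_{i+1},z_{n+1})-D(z_i,z_{n+1})\bigr]
+\bigl[D(z_0,z_i)-D(z_0,z_{i+1})\bigr].$$
Both brackets are nonpositive by monotonicity.
\end{proof}

\subsection{Strictly monotone structures}

The following axiom is taken from \cite{Bu3}.
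\begin{itemize}
\item[(M($\al$))] For cyclically ordered $x_1,x_2,y_1,y_2$, we have
$$|x_1y_1|\cdot|x_2y_2|\ge|x_1y_2|\cdot|x_2y_1|+\al\,|x_1x_2|\cdot|y_1y_2|.$$
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Since $M$ is ptolemaic, $\rho$ is a metric. In the notation of
(\ref{eq:marginals}), the triangle inequality gives
$$\frac{\rho(x_1,x_2)}{\rho(x_1,y_1)}\ge1-e^{-a},\qquad
\frac{\rho(y_1,y_2)}{\rho(x_2,y_2)}\ge1-e^{-b}.$$
Hence (M($\al$)) implies $1-e^{-\mu(B)}\ge\al(1-e^{-a})(1-e^{-b})$. By
concavity, $1-e^{-s\mu(B)}\ge s(1-e^{-\mu(B)})$. On the other hand,
$(1-e^{-sa})/(1-e^{-a})\to s$ as $a\to0$, and the same holds for $b$. Thus for
$s<\al$ the bracket in (\ref{eq:lambda}) is nonnegative as soon as $a$ and $b$
are small enough.

Every box in $\{x<y\}$ can be cut into finitely many boxes with small $a$ and
$b$. Hence $\la(B)\ge0$ whenever $x_2<y_1$, and by continuity also when
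$x_2=y_1$. By Lemma~\ref{lem:parts}, $\rho^s$ has negative type for all $s<\al$,
and thus for $s=\al$. It remains to apply Lemma~\ref{lem:schoenberg} and
Proposition~\ref{pro:filling}.
\end{proof}

\subsection{Whitney boxes}

In general, $\la$ is not positive, and a different argument is needed. In the
rest of the section we prove

\begin{pro}\label{pro:negative}
If $M$ satisfies (G) and (H), then there is $s_0>0$ such that $\rho^s$ has
negative type for $0<s\le s_0$. Moreover, $Q(m)>0$ for $m\ne0$.
\end{pro}

The letters $c$, $C$ denote positive constants which depend only on the
constants in (G) and (H), and not on $s\le1$ or $f$. We write $u\asymp u'$ if
$cu\le u'\le Cu$. For a compact interval $T\sub\R$, let $|T|$ be its Euclidean
length and $\rho(T)$ the $\rho$-distance between its ends.

\begin{lem}\label{lem:size}
There is $A\ge1$ such that for all intervals $T'\sub T$,
$$A^{-1}\left(\frac{|T|}{|T'|}\right)^{1/A}\le\frac{\rho(T)}{\rho(T')}
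\le A\left(\frac{|T|}{|T'|}\right)^{A}.$$
\end{lem}

\begin{proof}
We pass from $T'$ to $T$ by moving first the left end and then the right end. By
(\ref{eq:marginals}), $\ln(\rho(T)/\rho(T'))$ is the sum of the measures of at
most two boxes, whose moduli add up to $\ln(|T|/|T'|)$. The upper bound now
follows from (\ref{eq:linear}).

For the lower bound, let $T_k$ be the interval of length $2^k|T'|$ with the same
right end as $T'$. Then $\ln(\rho(T_{k+1})/\rho(T_k))$ is the measure of a box
of modulus $\ln2$, so it is at least $c$ by (G). Choose $k$ with
$|T_k|\le|T|<2|T_k|$. The intervals $T_k$ and $T$ lie in a common interval of
length at most $2|T|$, hence $\rho(T_k)\le C\rho(T)$ by the upper bound.
Therefore $e^{ck}\rho(T')\le C\rho(T)$.
\end{proof}

We put $w(T)=\rho(T)^s$. By Lemma~\ref{lem:size}, $w(T)\asymp w(T')$ whenever
$T$ and $T'$ lie in an interval whose length is comparable to each of $|T|$ and
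$|T'|$.

Let $\cD$ be the set of closed dyadic intervals. A {\em Whitney box} is a
product $W=I\times J$ of disjoint intervals $I,J\in\cD$ of equal length, with
$J$ to the right of $I$, whose dyadic parents meet. Thus $J$ is the translate of
$I$ by $2|I|$ or $3|I|$. Both intervals lie in
$$I^\ast=[\min I,\ \min I+4|I|].$$
The set $\cW$ of Whitney boxes is a locally finite tiling of the half-plane
$\{x<y\}$.

For $W=I\times J\in\cW$, we define measures $a_W$ on $I$ and $b_W$ on $J$ by
$$a_W(T)=\mu(T\times[\min J,\om]),\qquad b_W(T)=\mu([\om,\max I]\times T).$$
For an interval $T$, the modulus of either box is at most $|T|/|I|\le1$. Thus
(H) gives
\begin{equation}\label{eq:frostman}
a_W(T)\le C(|T|/|I|)^\be,\qquad b_W(T)\le C(|T|/|I|)^\be
\end{equation}
for all intervals $T\sub I$ and $T\sub J$ respectively. In particular, these
measures have no atoms, and their total masses, as well as $\mu(W)$, are at most
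$C$.

We introduce two Dirichlet forms,
\begin{align*}
\mathcal E(f)&=\sum_{W=I\times J\in\cW}w(I)\int_W(f(x)-f(y))^2\,d\mu(x,y),\\
\mathcal F(f)&=\sum_{W=I\times J\in\cW}w(I)\int_W(f(x)-f(y))^2\,da_W(x)\,db_W(y).
\end{align*}

\begin{lem}\label{lem:finite}
If $As<\be$, then $\mathcal E(f)<\infty$ for every step function $f$ with
bounded support.
\end{lem}

\begin{proof}
In this proof, constants may depend on $f$. A box $W=I\times J$ contributes only
if $I^\ast$ contains a jump of $f$, and there is a bounded number of such boxes
of each size. For $|I|\le1$ we have $w(I)\le C|I|^{s/A}$ by
Lemma~\ref{lem:size}, while $\mu(W)\le C$. For $|I|\ge1$ we have
$w(I)\le C|I|^{As}$. Moreover, the integrand vanishes unless $x$ or $y$ lies in
the support of $f$, and by (\ref{eq:frostman}) that part of $W$ has measure at
most $C|I|^{-\be}$. Thus the sum is bounded by two convergent geometric series.
\end{proof}

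\begin{lem}\label{lem:difference}
Let $f$ be the distribution function of $m$. If $\mathcal E(f)$ and
$\mathcal F(f)$ are finite, then
$$Q(m)\ge cs\,\mathcal E(f)-Cs^2\mathcal F(f).$$
\end{lem}

\begin{proof}
Let $B=[x_1,x_2]\times[y_1,y_2]$ be a box contained in $W=I\times J\in\cW$. Then
$a\le a_W([x_1,x_2])\le C$, $b\le b_W([y_1,y_2])\le C$ and $\mu(B)\le C$. Hence
the factor in front of the bracket in (\ref{eq:lambda}) is $\asymp w(I)$.
Furthermore, $1-e^{-s\mu(B)}\ge cs\mu(B)$ and
$(1-e^{-sa})(1-e^{-sb})\le s^2ab$. We obtain
\begin{equation}\label{eq:box}
\la(B)\ge cs\,\mu_s(B)-Cs^2\,\vartheta_s(B),
\end{equation}
where $\mu_s=\sum_Ww(I)\,\mu|_W$ and $\vartheta_s=\sum_Ww(I)\,a_W\times b_W$.

Both measures vanish on horizontal and vertical lines. By additivity,
(\ref{eq:box}) holds for all boxes in $\{x<y\}$. By continuity, it also holds
for a rectangle with $x_2=y_1$, provided that its $\mu_s$- and
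$\vartheta_s$-measures are finite. By the assumption, this is the case for every
rectangle $\De_i\times\De_j$, $i<j$, with $f_i\ne f_j$. We substitute
(\ref{eq:box}) into Lemma~\ref{lem:parts} and let $z_0\to-\infty$,
$z_{n+1}\to+\infty$.
\end{proof}

\subsection{Comparison of the two forms}

Let $\mu'\le\mu$ be a Gibbs current. For a compact interval $T$, let $T^+$ be
its translate by $2|T|$. The box $T\times T^+$ has modulus $\ln(4/3)$. We denote
by $\nu_T$ the projection of $\mu'|_{T\times T^+}$ to $T$, normalized to be a
probability measure. For a step function $f$, we put
$$f_T=\int f\,d\nu_T,\qquad\var(T)=\int(f-f_T)^2\,d\nu_T.$$

\begin{lem}\label{lem:averages}
\begin{itemize}
\item[(a)] If $T'\sub T$ and $|T'|\ge|T|/4$, then $(f_{T'}-f_T)^2\le C\var(T)$.
\item[(b)] For every $T$ we have
$\var(T)\le C\int_{T\times T^+}(f(x)-f(y))^2\,d\mu(x,y)$.
\end{itemize}
\end{lem}

\begin{proof}
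(a) Let $U$ be the smallest interval containing $(T')^+$ and $T^+$. The moduli
of the three boxes $T'\times U$, $T'\times(T')^+$ and $T'\times T^+$ are bounded
above and below by absolute constants. Hence each of them has $\mu'$-measure
$\asymp1$, and $\mu'\asymp p\times q$ on $T'\times U$ for some probability
measures $p$, $q$. It follows that $q((T')^+)\asymp1\asymp q(T^+)$.

Thus $\nu_{T'}\asymp p$, and the projection of $\mu'|_{T'\times T^+}$ to $T'$ is
also $\asymp p$. The latter measure is at most $C\nu_T$. Therefore
$\nu_{T'}\le C\nu_T$, and
$$(f_{T'}-f_T)^2\le\int(f-f_T)^2\,d\nu_{T'}\le C\var(T).$$

(b) Now let $\mu'\asymp p\times q$ on $T\times T^+$. Then $\nu_T\asymp p$. The
mean minimizes the quadratic deviation, so
$\var(T)\le C\int(f(x)-f(y))^2\,dp(x)$ for every $y$. We integrate this against
$dq(y)$ and use $p\times q\le C\mu$.
\end{proof}

The next lemma is a dyadic trace inequality of a familiar kind. It requires no
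relation between the measure $\si$ and the measures $\nu_T$.

\begin{lem}\label{lem:trace}
Let $\si$ be a measure on $I\in\cD$ with $\si(T)\le C(|T|/|I|)^\be$ for all
intervals $T\sub I$. Then
$$\int_I(f-f_I)^2\,d\si\le C\sum_{T\in\cD,\ T\sub I}
\left(\frac{|T|}{|I|}\right)^{\be/2}\var(T).$$
\end{lem}

\begin{proof}
Since $\si$ has no atoms, we may ignore dyadic points and jumps of $f$. For any
other $x\in I$, let $T_k(x)$ be the dyadic interval of length $2^{-k}|I|$ that
contains $x$. Then $f_{T_k(x)}=f(x)$ for large $k$. By
Lemma~\ref{lem:averages}(a) and the Cauchy--Schwarz inequality,
$$(f(x)-f_I)^2\le C\Bigl(\sum_{k\ge0}\var(T_k(x))^{1/2}\Bigr)^2
\le C\sum_{k\ge0}2^{k\be/2}\var(T_k(x)).$$
We integrate, using that each interval of the $k$-th generation has
$\si$-measure at most $C2^{-k\be}$.
\end{proof}

\begin{lem}\label{lem:domination}
If $As\le\be/4$, then $\mathcal F(f)\le C\mathcal E(f)$.
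\end{lem}

\begin{proof}
We compare both forms with
$$N(f)=\sum_{I\in\cD}w(I)\bigl(\var(I)+\var(I^\ast)\bigr).$$

Each of the boxes $I\times I^+$ and $I^\ast\times(I^\ast)^+$ is covered by a
bounded number of Whitney boxes. These have size comparable to $|I|$ and lie
within distance $C|I|$ from $I\times I$, so their weights are $\asymp w(I)$.
Each Whitney box arises in this way for a bounded number of intervals $I$. Hence
Lemma~\ref{lem:averages}(b) gives $N(f)\le C\mathcal E(f)$.

For $W=I\times J\in\cW$, we write
$$f(x)-f(y)=(f(x)-f_I)+(f_I-f_J)+(f_J-f(y)).$$
Applying Lemma~\ref{lem:averages}(a) to $I,J\sub I^\ast$, we obtain
$(f_I-f_J)^2\le C\var(I^\ast)$. The other two terms are estimated by
Lemma~\ref{lem:trace} with $\si=a_W$ and $\si=b_W$, see (\ref{eq:frostman}).
Every dyadic interval is a side of at most four Whitney boxes, and
$w(I)\asymp w(J)$. Therefore
$$\mathcal F(f)\le CN(f)+C\sum_{I\in\cD}w(I)\sum_{T\in\cD,\ T\sub I}
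\left(\frac{|T|}{|I|}\right)^{\be/2}\var(T).$$
We change the order of summation. An interval $T\in\cD$ has exactly one ancestor
$I$ of length $2^k|T|$ for each $k\ge0$, and $w(I)\le A\,2^{kAs}w(T)$ by
Lemma~\ref{lem:size}. Thus the double sum is at most
$$A\sum_{T\in\cD}w(T)\var(T)\sum_{k\ge0}2^{k(As-\be/2)}\le CN(f).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:negative}]
Let $As\le\be/4$ and $s\le1$. By Lemmas~\ref{lem:finite} and
\ref{lem:domination}, both forms are finite on the distribution function $f$ of
$m$. By Lemmas~\ref{lem:difference} and \ref{lem:domination},
$$Q(m)\ge(cs-Cs^2)\,\mathcal E(f),$$
with constants independent of $s$ and $m$. The coefficient is positive for all
sufficiently small $s$. If $m\ne0$, then $f$ is not constant, and
$\mathcal E(f)>0$ because every box has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
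If (b) holds, then $M^t$ with $t=\sqrt{-\kappa}$ is induced by a $\CAT(-1)$
space, which gives (a). If (a) holds, then $M$ satisfies (H) by
Lemma~\ref{lem:holder}, and (c) follows from Proposition~\ref{pro:negative} and
Lemma~\ref{lem:schoenberg}. Finally, Proposition~\ref{pro:filling} shows that
(c) implies (b), with a space whose isometry group is $\Aut M$.

The space $V$ so obtained is separable by continuity. It has infinite dimension:
a relation $\sum m_iv_{z_i}=0$ with $z_i\in X_\om$ gives $\sum m_i=0$ after
multiplication by $v_\om$, and then $Q(m)=0$, so $m=0$. Hence
$\hyp_V=\hyp^\infty$.
\end{proof}

\begin{rem}\label{rem:cone}
For a fixed identification $X=\wh\R$, the structures satisfying (G) and (H) form
a convex cone with respect to products and powers. This cone is preserved under
multiplication by any monotone structure satisfying (H). In particular, if $M$
satisfies only (H), then $M\cdot M_0^\ep$ is linearizable for every $\ep>0$.
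\end{rem}

\section{Examples}
\label{sect:examples}

\subsection{Negatively curved surfaces}

Let $Y$ be as in Theorem~\ref{thm:surfaces}, with curvature
$-k_2^2\le K\le-k_1^2<0$. For $o\in Y$, we denote by $\si_o$ the angle measure on
$X=\di Y$ as seen from $o$. The following bounded distortion estimate is
classical, and we include a proof.

\begin{lem}\label{lem:distortion}
The structure induced on $X$ is monotone. For every $\theta>0$ there is $C$ such
that for every $o\in Y$ its current satisfies
$$C^{-1}\si_o\times\si_o\le\mu\le C\,\si_o\times\si_o$$
on the set of pairs $(x,y)$ with $\angle_o(x,y)>\theta$.
\end{lem}

\begin{proof}
Constants in this proof depend only on $\theta$ and the bounds for $K$ and
$\nabla K$. For distinct $p,q\in Y$, let $J(p,q)=J(q,p)$ be the length at $q$ of
the normal Jacobi field along $pq$ that vanishes at $p$ with derivative of
length 1.

Let $p$, $q$ run over the circle of radius $R$ around $o$, with polar angles
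$\phi$, $\psi$. If $x$, $y$ are the ends of the rays $op$, $oq$, then
$-(x|y)_o=\lim_{R\to\infty}(\frac12|pq|-R)$. Thus the value (\ref{eq:current})
on a box is the limit, as $R\to\infty$, of the integral over that box of
$$\frac12\,\frac{\partial^2|pq|}{\partial\phi\,\partial\psi}
=\frac12\cos\angle_p(o,q)\,\cos\angle_q(o,p)\,\frac{J(o,p)J(o,q)}{J(p,q)}.$$
The equality is the second variation formula. It suffices to show that the
right hand side is $\asymp1$ when $\angle_o(p,q)>\theta$ and $R$ is large.

By comparison with curvature $-k_1^2$, both cosines are then at least $1/2$, and
the segment $pq$ contains a point $o'$ with $|oo'|\le C$. The Wronskian of the
Jacobi fields vanishing at $p$ and at $q$ is constant, which gives
$$J(p,q)=J(p,o')J(q,o')(u_p+u_q).$$
Here $u_p,u_q\in[k_1,2k_2]$ are the geodesic curvatures at $o'$ of the circles
centered at $p$ and $q$. It remains to check that $J(p,o)\asymp J(p,o')$; the
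argument for $q$ is the same.

Let $\ga_1$, $\ga_2$ be the unit speed geodesics from $p$ to $o$ and $o'$, and
let $r$ be the smaller of their lengths. Then
$|\ga_1(t)\ga_2(t)|\le Ce^{-k_1(r-t)}$ for $t\le r$. The logarithmic derivatives
$u_i(t)\ge k_1$ of $J(p,\ga_i(t))$ satisfy the Riccati equation. Hence
$u=u_1-u_2$ tends to zero as $t\to0$, and
$$u'+(u_1+u_2)u=K(\ga_2)-K(\ga_1).$$
Since $\nabla K$ is bounded, we obtain
$$\left|\ln\frac{J(p,\ga_1(r))}{J(p,\ga_2(r))}\right|\le\int_0^r|u|\,dt
\le\frac1{2k_1}\int_0^r|K(\ga_2)-K(\ga_1)|\,dt\le C.$$
The remaining piece of the longer geodesic has bounded length and changes $J$ by
a bounded factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The space $Y$ is $\CAT(-k_1^2)$. By Theorem~\ref{thm:main}, it suffices to show
that $\mu$ is a Gibbs current.

By the Schwarz lemma of Ahlfors and Yau \cite{Ya}, the uniformization
$Y\to\hyp^2$ is bilipschitz. We identify $X$ with $\wh\R$ by its boundary
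extension. Let $I\times J$ be a box of modulus between $1/L$ and $L$. There is a
point $o\in\hyp^2$ at which the Gromov products of the four end points are
bounded in terms of $L$. Bounds for Gromov products are preserved by
quasi-isometries, see \cite[Ch.~5]{BS}, so the same holds in $Y$.

By comparison with curvature $-k_2^2$, we have
$(x|y)_o\ge-k_2^{-1}\ln\sin(\frac12\angle_o(x,y))$. Hence the four end points
are seen from $o$ under mutual angles larger than some $\theta=\theta(L)>0$.
Then $\si_o(I),\si_o(J)\in[\theta,2\pi]$, and $\angle_o(x,y)>\theta$ on
$I\times J$. The assertion follows from Lemma~\ref{lem:distortion}.
\end{proof}

\subsection{Structures with a cocompact group}

In what follows, $\Ga$ is a closed surface group, and $X=\di\Ga$ is identified
with $\wh\R$ by a fixed Fuchsian representation.

\begin{lem}\label{lem:cocompact}
Let $\Ga'\sub\Ga$ be a subgroup of finite index.
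\begin{itemize}
\item[(a)] Let $\nu$, $\nu^\ast$ be finite measures on $X$ with full support,
and let $h$ be a continuous positive function on $X^2\sm\De$. If
$\mu'=h\cdot(\nu\times\nu^\ast)$ is $\Ga'$-invariant, then $\mu'$ is a Gibbs
current.
\item[(b)] Let $M$ be a $\Ga'$-invariant monotone structure with a finite
semi-metric whose logarithm is locally H\"older on $X^2\sm\De$. Then $M$
satisfies (H).
\end{itemize}
\end{lem}

\begin{proof}
The group $\PSL_2(\R)$ acts transitively on the boxes of a given modulus, and
$\PSL_2(\R)=\Ga'Z$ for a compact set $Z$. Thus every box can be moved by $\Ga'$
to a box $gB_r$, where $g\in Z$ and
$$B_r=[-r,r]\times(\wh\R\sm(-1,1)),\qquad
\mu_0(B_r)=2\ln\frac{1+r}{1-r}\ge4r.$$

(a) If the modulus lies between $1/L$ and $L$, then the boxes $gB_r$ form a
compact family. On these boxes, the function $h$ and the measures of the sides
are bounded above and below by positive constants.

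(b) If the modulus is at most 1, then $r\le1/4$. The boxes $gB_r$ stay in a
compact subset of $X^2\sm\De$, and their first side has diameter at most $Cr$.
Hence $\mu(gB_r)\le Cr^\be$ by (\ref{eq:current}).
\end{proof}

Let $M$ be a $\Ga$-invariant monotone structure. For $\ga\in\Ga\sm\{1\}$ with
fixed points $\ga^\pm\in X$, we put
\begin{equation}\label{eq:period}
\ell_M(\ga)=\left|\ln\frac{|\ga x\,\ga^-|\cdot|x\,\ga^+|}
{|\ga x\,\ga^+|\cdot|x\,\ga^-|}\right|,\qquad x\ne\ga^\pm.
\end{equation}
This is the measure of the box formed by the arc from $x$ to $\ga x$ and the
opposite arc between $\ga^-$ and $\ga^+$. Thus $\ell_M(\ga)=i(\mu,\ga)$ is the
intersection number of $\ga$ with the current. If $M$ is induced by a
$\CAT(\kappa)$ space on which $\Ga$ acts geometrically, then $\ell_M(\ga)$ is the
translation length of $\ga$, cp. \cite{Ot}.

Consequently, if $M$ is linearizable with exponent $s$, then
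Proposition~\ref{pro:filling} gives a convex cocompact action of $\Ga$ on
$\hyp_V$ with translation lengths
\begin{equation}\label{eq:lengths}
\ell(\ga)=\frac s2\,\ell_M(\ga).
\end{equation}

\subsection{Hitchin representations}

Let $\tau:\Ga\to\PSL_n(\R)$ be a Hitchin representation. We assume $n\ge3$,
since $n=2$ is the case of a hyperbolic metric. We use the following results of
Labourie \cite{La1}.

There is an equivariant H\"older map $x\mapsto(\xi^1(x),\dots,\xi^{n-1}(x))$
from $X$ to the space of complete flags, which sends $\ga^+$ to the attracting
flag of $\tau(\ga)$. For $x\ne y$, the subspaces $\xi^k(x)$ and $\xi^{n-k}(y)$
are complementary. The set $\xi^1(X)$ is an embedded $C^1$ curve in the
projective space, and its tangent line at $\xi^1(x)$ is $\xi^2(x)$. Dually,
$\xi^{n-1}(X)$ is an embedded $C^1$ curve in the dual projective space, and its
tangent line at $\xi^{n-1}(y)$ is the annihilator of $\xi^{n-2}(y)$.

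Let $e(x)$ be a unit vector in $\xi^1(x)$, and let $e^\ast(y)$ be a unit covector
with kernel $\xi^{n-1}(y)$. We put $P(x,y)=e^\ast(y)(e(x))$ and
$$|xy|=|P(x,y)P(y,x)|^{1/2}.$$
This is a continuous semi-metric. The M\"obius structure $M_\tau$ it defines is
$\Ga$-invariant. It is the symmetrization of Labourie's cross-ratio \cite{La2};
for the associated currents see also \cite{BCLS}.

\begin{pro}\label{pro:hitchin}
The structure $M_\tau$ is monotone, satisfies (G) and (H), and
$\ell_{M_\tau}=\ln(\la_1/\la_n)$.
\end{pro}

\begin{proof}
Let $\nu$ and $\nu^\ast$ be the measures on $X$ given by arc length along the
curves $\xi^1$ and $\xi^{n-1}$. We differentiate in $x$ with respect to $\nu$
and in $y$ with respect to $\nu^\ast$, in the direction of a fixed orientation
of $X$. For local continuous choices of $e$ and $e^\ast$, we obtain
$$h(x,y):=\partial_x\partial_y\ln|P(x,y)|=\frac1{P(x,y)^2}
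\det\begin{pmatrix}e^\ast(e)&e^\ast(\dot e)\\
\dot e^\ast(e)&\dot e^\ast(\dot e)\end{pmatrix}.$$
The vectors $e$, $\dot e$ span $\xi^2(x)$, and the covectors $e^\ast$,
$\dot e^\ast$ span the annihilator of $\xi^{n-2}(y)$. By transversality, the
continuous function $h$ does not vanish. Hence it has constant sign on the
connected set $X^2\sm\De$.

The value of $\mu'=h\cdot(\nu\times\nu^\ast)$ on a box is the mixed difference
of $\ln|P|$. It does not depend on the normalization of $e$ and $e^\ast$, so
$\mu'$ is $\Ga$-invariant. The function (\ref{eq:current}) for $M_\tau$ is
$$\mu(I\times J)=\tfrac12\bigl(\mu'(I\times J)+\mu'(J\times I)\bigr).$$
It tends to $+\infty$ as $x_2\to y_1$, which shows that $h>0$. Thus $M_\tau$ is
monotone and $\mu\ge\frac12\mu'$. Axioms (G) and (H) follow from
Lemma~\ref{lem:cocompact}.

Finally, $e(\ga^\pm)$ and $e^\ast(\ga^\pm)$ are eigenvectors of $\tau(\ga)$ and
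of its adjoint for the extreme eigenvalues. Substituting them into
(\ref{eq:period}), we see that each of the two factors $|P(x,y)|^{1/2}$ and
$|P(y,x)|^{1/2}$ contributes $\frac12\ln(\la_1/\la_n)$.
\end{proof}

Note that $\mu$ is the sum of a measure in the class of $\nu\times\nu^\ast$ and
a measure in the class of $\nu^\ast\times\nu$. The products of its marginals
also involve $\nu\times\nu$ and $\nu^\ast\times\nu^\ast$. This is why we compare
the forms $\mathcal E$ and $\mathcal F$ rather than the measures that define
them.

\subsection{Length spectra}

\begin{proof}[Proof of Corollary~\ref{cor:spectra}]
In case (1), the universal covering of $S$ satisfies the assumptions of
Theorem~\ref{thm:surfaces}, and $\ell=\ell_M$ for the induced structure $M$. In
case (2), $\ell=\ell_M$ for $M=M_\tau$ by Proposition~\ref{pro:hitchin}, and
Proposition~\ref{pro:negative} together with Lemma~\ref{lem:schoenberg} applies.
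In both cases, $M$ is linearizable in $\hyp^\infty$ with every sufficiently
small exponent $s$. The assertion follows from (\ref{eq:lengths}) with $c=s/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:currents}]
We use \cite[Theorem~A]{JM}: the following currents are dense in the space of
geodesic currents on $S$. Take a finite covering of $S$, take a nonnegative
linear combination of Liouville currents of hyperbolic metrics on it, and
average its translates over the cosets of the covering group in $\Ga$.

Every summand of such a current is a multiple of the current of the pull-back of
$M_0$ by a H\"older homeomorphism of $X$. That pull-back is invariant under a
subgroup of finite index in $\Ga$, and it satisfies (G) and (H) by
Lemma~\ref{lem:cocompact}. By Remark~\ref{rem:cone}, every nonzero current
$\mu_k$ of the dense family is the current of a $\Ga$-invariant monotone
structure satisfying (G) and (H). By Proposition~\ref{pro:negative} and
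(\ref{eq:lengths}), the function $i(\mu_k,\cdot)$ is proportional to the length
spectrum of a convex cocompact action on $\hyp^\infty$.

Choose such $\mu_k$ converging to $\mu$. The intersection form is continuous,
and the space of projective currents is compact \cite{Bon}. Since $\mu$ is
filling, $i(\mu,\cdot)$ is positive on nonzero currents. Therefore
$i(\mu_k,\ga)/i(\mu,\ga)\to1$ uniformly in $\ga\in\Ga\sm\{1\}$.
\end{proof}

\end{document}
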